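\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{thmab}{Theorem}
\renewcommand{\thethmab}{\Alph{thmab}}
\newtheorem{corab}[thmab]{Corollary}

\DeclareMathOperator{\FI}{FI}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\supp}{supp}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\dt}{\bullet}

\title{Effective stability for $\FI$-graphs and their configuration spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ramos and White proved that the transition maps of a vertex-stable $\FI$-graph are eventually injective with induced images, and that the homology of its $m$-point configuration spaces is finitely generated. We make both theorems effective. For the first we find the optimal thresholds. For the second, suppose that the transition maps are injective and that vertices and edges are generated in degree $\leq e$. We show that the Betti numbers are polynomial from $N=\lceil (m+1)e/2\rceil+5m-1$ onwards, and that the homology is generated in degree $\leq\max\{me,N+1\}$. The general theory of $\FI$-modules gives about $2me$ for both. For $m\geq 2$, the optimal generation degree is $3m$ when $e=2$ and $me$ when $e\geq 20$. We also find the optimal bound on the degree of the Betti polynomials.
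\end{abstract}

\keywords{FI-modules, Representation Stability, Graph Theory, Configuration Spaces}

\maketitle

\section{Introduction}

\subsection{Motivation}

An \emph{$\FI$-graph} $G_\dt$ is a functor from the category $\FI$ of finite sets and injections to finite simple graphs. Write $G_n$ for its value on $[n]=\{1,\ldots,n\}$. It is \emph{vertex-stable in degree $\leq d$} if, for $n\geq d$, each vertex of $G_n$ is the image of a vertex of $G_d$ under a transition map. \emph{Edge-stability} is defined in the same way. Complete graphs, Kneser graphs and Johnson graphs are the standard examples.

The structure theorem of Ramos and White \cite[Theorem A]{RW} says that a vertex-stable $\FI$-graph is edge-stable, that its transition maps are eventually injective with induced images, and that any $r$ vertices eventually come from a smaller graph together. Its main application \cite[Theorem G]{RW} is representation stability for the configuration spaces $\Conf_m(G_n)$, with $m$ fixed. Both proofs rest on Noetherianity, and Ramos and White ask which of their results can be made effective. We answer this question for both theorems.

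The statement about $r$ vertices already has an effective proof in \cite{RW}. The other thresholds cannot be bounded in terms of $d$, since two invariant vertices may be joined, or merged, arbitrarily late. One must also record the degrees in which edges are generated and in which relations among vertices are imposed (Definition \ref{presented}).

\begin{thmab}\label{A}
Let $G_\dt$ be an $\FI$-graph whose vertices are presented in degree $\leq p$, and which is edge-stable in degree $\leq d_E$. Then the transition maps out of $G_n$
\begin{enumerate}
\item are injective for $n\geq p+1$;
\item have induced images for $n\geq\max\{p,d_E\}$.
\end{enumerate}
For $p\geq2$ neither threshold can be lowered in general.
\end{thmab}

The bounds of Church and Ellenberg \cite{CE} for arbitrary $\FI$-modules give (1) for $n\geq d+p$. Part (2) was proved in \cite{RW} under the assumption that all transition maps are injective.

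\subsection{Enumerative applications}

Subgraph counts in $G_n$ are eventually polynomial \cite[Theorem B]{RW}. We obtain one range that works for every subgraph.

\begin{corab}\label{B}
In the setting of Theorem \ref{A}, let $H$ be any graph. The numbers of copies of $H$ in $G_n$, of induced copies, and of homomorphisms $H\to G_n$ agree with polynomials for all $n\geq\max\{p+1,d_E\}$.
\end{corab}

\subsection{Topological applications}

In the next three statements, $G_\dt$ has injective transition maps and is vertex-stable in degree $\leq d$. For connected graphs, \cite[Theorem G]{RW} says that $H_i(\Conf_m(G_\dt);\Z)$ is finitely generated, and that its rank is eventually a polynomial of degree $\leq 2dm$. The homology vanishes for $i>m$. Put
\[
\delta=\begin{cases} d(m+i-1)&\text{if $0<i<m$ and $G_n$ is connected for $n\gg0$,}\\ d(m+i)&\text{otherwise.}\end{cases}
\]

\begin{thmab}\label{C}
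Over any field, the polynomial which eventually gives $\dim H_i(\Conf_m(G_n))$ has degree $\leq\delta$. For all $d\geq1$ and $0<i\leq m$, equality holds for some family of connected graphs.
\end{thmab}

Our main result bounds the stable range and the generation degree. Estimating the latter is posed as a problem in \cite[Section 4.2]{RW}.

\begin{thmab}\label{D}
Suppose that $G_\dt$ is vertex-stable and edge-stable in degree $\leq e$, and put
\[
N=\begin{cases} e+1&\text{if $m=1$,}\\ 3m-1&\text{if $m\geq2$ and $e\leq2$,}\\ \lceil (m+1)e/2\rceil+5m-1&\text{otherwise.}\end{cases}
\]
Then for every $i$:
\begin{enumerate}
\item the transition maps out of $H_i(\Conf_m(G_n);\Z)$ are injective for $n\geq N$;
\item over any field, $\dim H_i(\Conf_m(G_n))$ agrees with a polynomial for $n\geq N$;
\item $H_i(\Conf_m(G_\dt);\Z)$ is generated in degree $\leq\max\{N+1,\min\{\delta,me\}\}$.
\end{enumerate}
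\end{thmab}

Let $g(m,e)$ be the largest generation degree of $H_i(\Conf_m(G_\dt);\Z)$, over all $i$ and all $G_\dt$ as in Theorem \ref{D}.

\begin{corab}\label{E}
The following hold.
\begin{enumerate}
\item $g(1,e)=e+2$ for $e\geq2$.
\item $g(m,2)=3m$ for $m\geq2$, and the complete graphs attain this value.
\item $g(m,e)=me$ whenever $(m-1)e\geq10m$. This includes all $m\geq2$ and $e\geq20$.
\end{enumerate}
In cases (1) and (2), the range in Theorem \ref{D}(2) is also optimal.
\end{corab}

For arbitrary $\FI$-graphs, the best earlier bounds that we know come from general estimates for complexes of induced $\FI$-modules \cite{CMNR,GL,Ba}. The cellular chains are generated in degree $\leq me$, so Bahran's estimates give generation in degree $\leq2me$ and polynomiality for $n\geq2me-1$. Ramos and Yun \cite{RY} use general estimates of this kind to compute stable representations for several families, mostly with $m=2$. For wedges of $n$ copies of a fixed graph, L\"utgehetmann \cite{Lu} proves generation in degree $\leq m+3$, which is better than our bound for those families when $m\geq 2$.

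For $m\geq2$, Theorem \ref{D} improves on the general estimates when $e=2$ and when $e\geq5$. For large $m$ and $e$ it halves the generation degree and divides the polynomial range by about four. We do not determine $g(m,e)$ in all cases, and we do not claim that the third value of $N$ is optimal.

\subsection{Outline}

Section 2 collects background. Section 3 proves Theorem \ref{A} by recoloring walks. Section 4 contains the applications. The idea there is to follow a homology class which dies as $n$ grows, and to examine the elements of $[n]$ one at a time. Apart from a few exceptions for each particle, an element is either used by two particles at once or can be set aside. With three elements set aside for it, a particle can be rerouted without collisions, and this shows that the class was already zero. Section 5 lists what remains open.

\section{Background}

\subsection{Graphs and supports}

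Let $\Omega=\{1,2,\ldots\}$, and call its elements \textbf{labels}. Permutations of $\Omega$ will always move finitely many labels. Suppose that they act on a set. A finite set $S$ \textbf{supports} an element $x$ if every permutation fixing $S$ pointwise fixes $x$. In that case $x$ has a least support $\supp(x)$, equivariant maps do not enlarge supports, and $\pi x$ depends only on the restriction of $\pi$ to $\supp(x)$ \cite{GP,Pi}. We say that $x$ \textbf{contains} the labels in $\supp(x)$. The closely related eventual structure of $\FI$-sets is described in \cite{RSW}.

\begin{definition}
A \textbf{symmetric graph} is a possibly infinite graph $\Gamma$, acted on by the permutations of $\Omega$, whose vertices have finite supports. The support of an edge is the union of the supports of its endpoints. A \textbf{cell} is a vertex or an edge. The graph has \textbf{width $\leq e$} if each cell contains at most $e$ labels, and it is \textbf{nested} if the supports of adjacent vertices are comparable under inclusion. For a subgraph $\Lambda$ and $S\subseteq\Omega$, write $\Lambda_S$ for the subgraph of cells of $\Lambda$ with support in $S$.
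\end{definition}

We also use these terms with a cofinite subset in place of $\Omega$. Dividing all edges into the same number of pieces, at least two, makes a symmetric graph nested. Each new cell has the support of the edge it lies in.

\begin{lemma}\label{move}
Let $Y$ be a component of a symmetric graph with $\supp(Y)\subseteq S$. This holds, for instance, if $Y_S\neq\emptyset$. If $y\in Y$ and $\pi$ fixes $\supp(y)\cap S$ pointwise, then $\pi y\in Y$.
\end{lemma}

\begin{proof}
The map from vertices to components is equivariant, so $\supp(Y)\subseteq\supp(y)$ for every $y\in Y$. Hence $\pi Y=Y$.
\end{proof}

\subsection{Configuration spaces of graphs}

We write $\Conf_m(G)$ for the space of ordered $m$-tuples of distinct points of $G$, and call the coordinates \textbf{particles}.

\begin{theorem}[Abrams, \cite{A}; see also \cite{PS}]\label{abrams}
Let $G$ be obtained from a finite simple graph by dividing each edge into $m+1$ edges. Consider the subcomplex of $G^m$ formed by the products $c_1\times\cdots\times c_m$ of cells no two of which share a vertex. Its inclusion into $\Conf_m(G)$ is a homotopy equivalence.
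\end{theorem}

\subsection{$\FI$-modules and presentations}

An $\FI$-module $V$ \cite{CEF} is \textbf{generated in degree $\leq g$} if, for $n>g$, the images of $V_{n-1}$ span $V_n$. If the $V_n$ are finite-dimensional vector spaces, this forces $\dim V_n=O(n^g)$.

\begin{definition}\label{presented}
The vertices of $G_\dt$ are \textbf{presented in degree $\leq p$} if, for every $n$, the set $V(G_n)$ is the colimit of the sets $V(G_S)$ over all $S\subseteq[n]$ with $|S|\leq p$.
\end{definition}

This says that the vertices are given by generators and relations in degrees $\leq p$. Every vertex-stable $\FI$-graph has such a $p$, by \cite[Theorem C]{CEFN} applied to the linear span of its vertices.

\section{$\FI$-graphs}

\subsection{The limit graph}

The colimit $\Gamma$ of $G_0\to G_1\to\cdots$ is a symmetric graph, with natural maps $\theta_n:G_n\to\Gamma_{[n]}$.

\begin{lemma}\label{onto}
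If $G_\dt$ is vertex-stable in degree $\leq d$, then each vertex of $\Gamma$ contains at most $d$ labels, and $\theta_n$ is surjective on vertices for $n\geq d$. The same holds for edges and edge-stability.
\end{lemma}

\begin{proof}
A vertex $x$ has the form $\pi\theta_d(x_0)$, so $\supp(x)\subseteq\pi[d]$. If $\supp(x)\subseteq[n]$, choose $\sigma$ fixing $\supp(x)$ pointwise with $\sigma\pi[d]\subseteq[n]$. Then $x=\sigma\pi\theta_d(x_0)$ is in the image of $\theta_n$. The proof for edges is identical.
\end{proof}

\subsection{Recoloring walks}

Let $x_0,\ldots,x_k$ be a walk in a nested symmetric graph. A \textbf{bar} is a label $a$ together with a maximal interval of indices $h$ for which $x_h$ contains $a$. A \textbf{coloring} assigns a label to each bar, with distinct labels for bars whose intervals meet. Replacing the labels of each $x_h$ by the colors of their bars produces a new walk. Indeed, because supports are nested, one permutation carries out the replacement on both ends of any step.

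\begin{lemma}\label{recolor}
Let $\Gamma$ be a symmetric graph of width $\leq e$, and let $|S|\geq e+1$. Two vertices of $\Gamma_S$ which are joined in $\Gamma$ are joined in $\Gamma_S$.
\end{lemma}

\begin{proof}
After subdividing, assume that $\Gamma$ is nested, and take a walk $x_0,\ldots,x_k$ between the two vertices. Call a bar \emph{full} if it covers the whole walk. Consider the colorings with values in $S$ in which full bars keep their labels. Order the bars by left endpoint, with full bars first. Each bar meets at most $e-1$ earlier bars. Greedy coloring therefore gives such a coloring which leaves $x_0$ unchanged. By symmetry, another one leaves $x_k$ unchanged.

Any two of these colorings are linked by changes of one non-full bar at a time. This is the standard recoloring argument for degenerate graphs \cite{DFFV,CHJ}. Ignore the last bar, and link the colorings of the other bars by induction. Whenever a bar meeting the last one is about to take its color, first change the last bar to another color not used by the bars that it meets. At most $e$ colors are excluded, so this is possible. At the end, give the last bar its target color.

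Two colorings which differ in one non-full bar give walks in $\Gamma_S$ with a common vertex. So all the walks lie in one component of $\Gamma_S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Form a symmetric graph of width $\leq p$ whose vertices are the pairs $(S,x)$ with $S\subset\Omega$, $|S|\leq p$ and $x\in V(G_S)$. Join $(S,x)$ to $(S',x')$ when $S\subsetneq S'$ and $x$ maps to $x'$. The components of its part over $[n]$ form the set $V(G_n)$, and the components of the whole graph form $V(\Gamma)$. By Lemma \ref{recolor}, $\theta_n$ is injective for $n\geq p+1$. This proves (1). With Lemma \ref{onto} it gives
\begin{equation}\label{iso}
G_n\cong\Gamma_{[n]}\qquad\text{for }n\geq\max\{p+1,d_E\}.
\end{equation}
If $n'>n\geq\max\{p,d_E\}$ and $f:[n]\hookrightarrow[n']$, then \eqref{iso} and Lemma \ref{onto} identify the image of $G(f)$ with $\Gamma_{f[n]}\subseteq\Gamma_{[n']}$. This is an induced subgraph, proving (2). Sharpness follows from the next example.
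\end{proof}

\begin{example}
Fix $p\geq2$. Take an invariant vertex $*$, and vertices $x_{U,a}$ and $y_{U,a}$ for $|U|=p-2$ and $a\notin U$. Impose the relations $x_{U,a}=y_{U,b}$ for $a\neq b$, and join $*$ to each $y_{U,a}$. Here $d_E=p-1$. Each $U$ gives two vertices in $G_p$ and only one in $G_{p+1}$, so (1) fails at $n=p$. The vertex $x_{U,a}$ of $G_{p-1}$ first becomes adjacent to $*$ in $G_p$, where it is still distinct from $y_{U,a}$. So (2) fails at $n=p-1$. Two invariant vertices which are joined from degree $d_E$ onwards show that (2) can also fail at $n=d_E-1$.
\end{example}

\section{Applications}

\subsection{Enumerative consequences}

\begin{proof}[Proof of Corollary \ref{B}]
By \eqref{iso} we may count in $\Gamma_{[n]}$. The count is $\sum_k c_k\binom nk$, where $c_k$ counts the copies or homomorphisms whose vertices together contain exactly the labels in $[k]$. Each $c_k$ is finite, and $c_k=0$ for $k>p\,|V(H)|$.
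\end{proof}

\subsection{Topological consequences}

For the rest of Section 4, let $G_\dt$, $e$ and $N$ be as in Theorem \ref{D}. Some such $e$ exists for every vertex-stable $G_\dt$, by \cite[Theorem A]{RW}. Coefficients lie in a commutative ring $\Bbbk$. From now on $\Gamma$ denotes the limit graph with each edge divided into $m+1$ edges. It is nested of width $\leq e$, and $\Gamma_S$ is finite for finite $S$. By Lemma \ref{onto}, $\Gamma_{[n]}$ is a subdivision of $G_n$ for $n\geq e$. Note that $N\geq e$.

For $S\subseteq\Omega$, let $C(S)$ be the cellular chain complex of the model in Theorem \ref{abrams} for $\Gamma_S$. For finite $T\subseteq S$, put
\[
C(S,T)=C(S)\Big/\sum_{t\in T}C(S-t).
\]
It has a basis of tuples of cells which together contain all labels of $T$. These complexes are the iterated derivatives of $C$ in the sense of \cite{CE}. We will prove the following two statements.

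\begin{theorem}\label{vanish}
If $|T|>\min\{\delta,me\}$, then $H_i(C(\Omega,T))=0$.
\end{theorem}

\begin{theorem}\label{key}
If $S$ is finite, $|S|\geq N$ and $T\subseteq S$, then $H_*(C(S,T))\to H_*(C(\Omega,T))$ is injective.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{D} and of the bound in Theorem \ref{C}]
Part (1) is the case $T=\emptyset$ of Theorem \ref{key}. For $t\in S-T$ there is an exact sequence
\[
0\to C(S-t,T)\to C(S,T)\to C(S,T\cup t)\to0 .
\]
By Theorem \ref{key}, it gives short exact sequences in homology when $|S|\geq N+1$.

Over a field, it follows that the $k$-th forward difference of $\dim H_i(C([n]))$ equals $\dim H_i(C([n+k],[k]))$ for $n\geq N$. By the two theorems, this vanishes for $k>\min\{\delta,me\}$. So the Betti number is a polynomial for $n\geq N$, and
\begin{equation}\label{degree}
\text{its degree is the largest $k$ with }H_i(C(\Omega,[k]))\neq0 .
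\end{equation}

Now let $|S|\geq N+2$. The short exact sequences show that each map $H_i(C(S-t))\to H_i(C(S-t,T))$ is onto. Hence a class in $H_i(C(S))$ which vanishes in $C(S,T\cup t)$ can be made to vanish in $C(S,T)$ by subtracting a class from $C(S-t)$. If also $|S|>\min\{\delta,me\}$, then $H_i(C(S,S))=0$. Starting from $T=S$ and removing one label at a time, we write every class as a sum of classes from the $C(S-t)$. This is (3).
\end{proof}

\subsection{Systems of particles}

Fix a finite set $S$ and put $F=\Omega-S$. A cell is \textbf{old} if its support lies in $S$, and \textbf{new} otherwise.

A \textbf{domain} is a set $K$ of cells of $\Gamma$. Its span, also written $K$, is a chain complex in which boundary terms outside $K$ are dropped. An \textbf{exit} of $K$ is a vertex outside $K$ which is an endpoint of an edge of $K$. The \textbf{components} of $K$ are taken with respect to incidence among its own cells. For $R\subseteq L\subseteq S$ and an induced subgraph $\Lambda\subseteq\Gamma$, put
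\[
K(R,L,\Lambda)=\{\text{cells $c$ of $\Lambda$}: R\subseteq\supp(c)\subseteq L\cup F\}.
\]

\begin{definition}
A \textbf{system} consists of a domain $K_j$ for each of finitely many particles $j$, and a set $T\subseteq S$. To form its complex $D$, take the subcomplex of $\bigotimes_jK_j$ spanned by tuples of cells no two of which share a vertex, and divide by the tuples which omit a label of $T$. Let $D^\circ\subseteq D$ be spanned by the tuples of old cells. A class in $H_*(D^\circ)$ is \textbf{transient} if it vanishes in $H_*(D)$. The system is \textbf{bad} if it has a nonzero transient class.
\end{definition}

Theorem \ref{key} says that the system with $m$ domains $K(\emptyset,S,\Gamma)$ is not bad. Splitting a domain into components splits $D$ as a direct sum. So in a bad system we may replace a domain by a suitable component of it.

A particle \textbf{holds} a label $t$ if all cells of its domain contain $t$, and \textbf{avoids} $t$ if none do. A label held by some particle can be dropped from $T$ without changing $D$. A domain is \textbf{flexible} at $t\in S$ if it is invariant under the transposition $(t\,a)$ for all but finitely many $a\in F$.

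\begin{lemma}\label{split}
Let $K_j$ be flexible at $t$, and let $D'\subseteq D$ be obtained by deleting from $K_j$ the cells which contain $t$. Then $H_*(D')\to H_*(D)$ is injective. Consequently, a transient class of $D$ either has a nonzero transient image in $D/D'$, or is the image of a transient class of $D'$.
\end{lemma}

\begin{proof}
Suppose that a cycle $z\in D'$ equals $\partial y$ in $D$. Choose $a\in F$ which does not occur in $y$ and for which $(t\,a)$ preserves $K_j$. On tuples not containing $a$, apply $(t\,a)$ to the $j$-th cell only. Each vertex of that cell is either unchanged or now contains $a$, so no collision is created. A tuple omitting a label of $T$ still omits it. We obtain a chain map into $D'$ which fixes $z$, so $z$ bounds in $D'$. The last statement follows from the long exact sequence of $(D')^\circ\subseteq D^\circ$.
\end{proof}

In $D'$ particle $j$ avoids $t$, and in $D/D'$ it holds $t$. Suppose that a system is bad, and that each particle holds $t$, avoids $t$, or has a domain flexible at $t$. To \textbf{test} $t$, apply Lemma \ref{split} in turn to the particles which neither hold nor avoid $t$, following one nonzero transient class. The result is a bad system in which each particle holds or avoids $t$. We will also need the following observation.

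\begin{lemma}\label{restore}
If the test creates no new holder of $t$, then every system whose complex is a subcomplex lying between the final and the initial complex is bad.
\end{lemma}

\begin{proof}
Each step passed to a subcomplex. So the final transient class maps to the initial nonzero class, and it is nonzero in between.
\end{proof}

\subsection{The degree of the Betti polynomial}

\begin{proof}[Proof of Theorem \ref{vanish}]
A tuple contains at most $me$ labels, so only the bound $\delta$ needs proof. Take $S=T$. By repeated use of Lemma \ref{split}, $H_i(C(\Omega,T))$ has a filtration whose quotients are the groups $H_i$ of the systems
\begin{equation}\label{pattern}
K_j=K(R_j,R_j,\Gamma),\qquad R_1\cup\cdots\cup R_m=T.
\end{equation}
Suppose that one of these groups is nonzero.

Call particle $j$ \emph{large} if $|R_j|>d$. Its domain then has no vertex of the unsubdivided graph. Passing to a summand, we may assume that the domain is the interior of one original edge. Call $j$ \emph{special} if it is large and is the only holder of some $t\in T$. One end of its original edge contains $t$. Let $w_j$ be the other end, and let $c_j$ be the edge of $K_j$ at $w_j$. The other cells of $K_j$ span an acyclic subcomplex, and all their vertices contain $t$, so they never meet another particle. We may therefore replace $K_j$ by $\{c_j\}$ without changing the homology. It follows that the number $s$ of special particles is at most $i$.

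Give each label of $T$ weight one, divided equally among its holders. A special particle receives at most $2d$. Any other particle receives at most $d$, since a large one shares each of its at most $2d$ labels. Hence $|T|\leq d(m+s)$.

It remains to save a further $d$ when $s=i<m$ and $\Gamma$ is connected. In this case $H_i$ is spanned by tuples in which the non-special particles sit at vertices. Choose a non-special particle $l$ with $R_l$ minimal under inclusion. If $R_l=\emptyset$, then $l$ receives nothing and we are done. Otherwise there are two cases.

Suppose that $l$ is large. By minimality, no non-special particle sits at an end of its original edge. If one end is not among the $w_j$, then in any tuple the particle on this edge nearest to that end can walk out through it. Every tuple is then a boundary, which is impossible. So both ends are among the $w_j$. The weight of $l$ can thus be passed to special holders of the same labels, each of which still receives at most $2d$.

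Suppose that $l$ is not large. The graph $\Gamma_{R_l\cup F}$ is isomorphic to $\Gamma$, so it is connected. If it contains no $w_j$, the only particles meeting it are the non-special particles $l'$ with $R_{l'}=R_l$. In any tuple, take a shortest path in this graph from one of them to a vertex not containing $R_l$. Moving that particle along the path shows that the tuple is a boundary, which is again impossible. So $\supp(w_j)\cap T\subseteq R_l$ for some special $j$. Give these labels entirely to $l$, which still receives at most $d$. Then $j$ keeps only labels from the other end of its original edge, and receives at most $d$.
\end{proof}

\subsection{Rerouting particles}

Let $P\subseteq S$. A domain $K$ \textbf{retracts along $P$} if there is a chain retraction $\rho$ of $K$ onto the span of its old cells with the following property: each vertex of a cell occurring in $\rho(c)$ is a vertex of $c$ or contains a label of $P$. Composing with a projection shows that the components of $K$ then retract along $P$ too. In a system, $P$ is \textbf{private} to particle $j$ if no vertex containing a label of $P$ is shared by a cell of $K_j$ and a cell of another domain.

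\begin{lemma}\label{good}
If $T=\emptyset$ and each $K_j$ retracts along a set private to $j$, then the system is not bad.
\end{lemma}

\begin{proof}
By privacy, a vertex shared by cells of $\rho_j(c_j)$ and $\rho_l(c_l)$ is shared by $c_j$ and $c_l$. So $\bigotimes_j\rho_j$ restricts to a retraction $D\to D^\circ$.
\end{proof}

For the next two lemmas, fix disjoint sets $P,R\subseteq L\subseteq S$ and an induced subgraph $\Lambda\subseteq\Gamma$. Call the labels of $P\cup F$ \textbf{marked}, and call a vertex marked if it contains a marked label. A \textbf{region} is a component of the subgraph of $\Lambda_{L\cup F}$ induced on its marked vertices. Its \textbf{neighbors} are the unmarked vertices of $\Lambda_L$ adjacent to it.

\begin{lemma}\label{criterion}
Suppose that, for each region $Z$ with a new vertex containing $R$, there is a nonempty connected subgraph $Z'\subseteq\Lambda_L$, all of whose vertices contain a label of $P$, such that:
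\begin{enumerate}
\item $Z'$ includes the old vertices of $Z$;
\item $Z'$ is adjacent to each neighbor of $Z$;
\item if $Z$ has a vertex not containing $R$, then so does $Z'$.
\end{enumerate}
Then $K(R,L,\Lambda)$ retracts along $P$.
\end{lemma}

\begin{proof}
Fix all old cells. Choose a vertex of $Z'$, not containing $R$ if possible, and send all new vertices of $Z$ to it. A new edge of the domain has an endpoint with the same support, which lies in such a region $Z$. Its other endpoint lies in $Z$ or is a neighbor of $Z$. Send the edge to a path between the images of its endpoints, using only $Z'$ and that neighbor. Finally, drop all cells not containing $R$. By (3), vertices not containing $R$ are sent to such vertices, so the result is a chain map.
\end{proof}

Let $\Lambda(P)$ be the subgraph of $\Gamma$ induced on the following vertices:
\begin{itemize}
\item those with at most one label of $P$;
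\item those with exactly two labels of $P$ which are joined to a vertex with exactly one, through vertices having those same two labels of $P$ and no others from $P$.
\end{itemize}
It is invariant under permutations fixing $P$. For $t\notin P$, the graphs $\Lambda(P\cup t)$ and $\Lambda(P)$ have the same vertices not containing $t$, because $t$ can be replaced in a path by an unused label. It follows that $\Lambda(P\cup t)\subseteq\Lambda(P)$.

\begin{lemma}\label{three}
If $|P|=3$ and $|L-P|\geq e$, then $K(R,L,\Lambda(P))$ retracts along $P$.
\end{lemma}

\begin{proof}
Let $\Lambda^+$ be the subgraph of $\Lambda=\Lambda(P)$ induced on the vertices with a label of $P$. It is a symmetric graph on $\Omega-P$ of width $\leq e-1$.

Let $Y$ be a component of $\Lambda^+$ with $\supp(Y)\subseteq L$. Given $y\in Y$, we can move its labels outside $L$ into $L-P$, avoiding any one prescribed label that $y$ lacks. The result lies in $Y$ by Lemma \ref{move}. The unmarked vertices of $\Lambda_L$ adjacent to $y$ are fixed, since their supports lie in $\supp(y)\cap L$. Together with Lemma \ref{recolor}, this gives:
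\begin{itemize}
\item[($*$)] $Y_L$ is nonempty and connected, is adjacent to each unmarked vertex of $\Lambda_L$ adjacent to $Y$, and has a vertex not containing $R$ if $Y$ does.
\end{itemize}
Call a vertex \emph{simple} if it has exactly one marked label. The same argument and the definition of $\Lambda$ show that each vertex of $\Lambda^+_L$ is joined in $\Lambda^+_L$ to a simple vertex.

Let $Z$ be a region. Since $\Lambda_L$ is finite, there is a walk $y_0,\ldots,y_k$ in $Z$ which visits all its old vertices and passes next to all its neighbors. We also make the walk visit a simple vertex and a vertex not containing $R$, whenever $Z$ has these.

Select bars $I_1,I_2,\ldots$ with marked labels which cover the walk, as follows. Let $I_1$ contain the index $0$. If $I_s$ ends at $h<k$, then $\supp(y_{h+1})\subsetneq\supp(y_h)$, so some marked bar contains both $h$ and $h+1$. Let $I_{s+1}$ be one that reaches farthest. No later selected bar contains $h$, and hence none contains $h+1$. Thus only consecutive selected bars meet, and each overlap is followed by an index lying in just one selected bar.

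Now recolor. Unmarked bars, and selected bars with labels in $P$, keep their labels. The other selected bars receive colors in $P$, which is possible because each meets at most two selected bars. The remaining marked bars receive distinct colors outside $L$. The new walk lies in a component $Y$ of $\Lambda^+$. Every simple vertex has become old, and old simple vertices are unchanged. Moreover, $Y$ is adjacent to all neighbors of $Z$, and has a vertex not containing $R$ if $Z$ does.

If $\supp(Y)\subseteq L$, take $Z'=Y_L$. Conditions (2) and (3) of Lemma \ref{criterion} follow from ($*$). Condition (1) holds because each old vertex of $Z$ is joined in $\Lambda^+_L$ to an old simple vertex of $Z$.

Otherwise $Y$ has no vertex in $\Lambda_L$. Then $Z$ has no simple vertex, and so no old vertex. We claim that $\supp(w)\subseteq\supp(y)$ for each neighbor $w$ of $Z$ and each $y\in Z$. If $b\in\supp(w)-\supp(y)$, take a path through $Z$ from $y$ to $w$, and swap $b$ with a label of $F$ not on the path. This turns $w$ into a simple vertex of $Z$, a contradiction.

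Choose a vertex $y'$ of the new walk, lacking a label $r\in R$ if possible. Let $\pi$ fix $P\cup(\supp(y')\cap L)$ and move the other labels of $y'$ into $L-P$, avoiding $r$. By the claim, $\pi$ fixes every neighbor of $Z$. Apply ($*$) to $\pi Y$ and take $Z'=(\pi Y)_L$.
\end{proof}

\subsection{The stable range}

\begin{proof}[Proof of Theorem \ref{key} for $m\geq 2$ and $e\geq3$]
Suppose that the initial system is bad. We test the labels of $S$ one at a time, keeping the system bad, until Lemma \ref{good} applies.

\medskip
\emph{Step 1: the state of the procedure.} Each label of $S$ is \emph{untested}, \emph{spent}, \emph{public}, or has been put into a set $P_j$ private to particle $j$, with $|P_j|\leq3$. All labels of $T$ are untested. Let $R_j$ be the set of spent labels which $j$ holds. Particles may be deleted, and each remaining particle has one of three types.
\begin{itemize}
\item \emph{Free:} $K_j=K(R_j,L_j,\Lambda(P_j))$, where $L_j$ includes $R_j$, $P_j$, and all untested and public labels.
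\item \emph{Anchored:} $K_j$ is a component of such a domain, and $R_j$ has a chosen label, the \emph{anchor}, which all other particles avoid.
\item \emph{Frozen:} $K_j$ is a single old edge, and $j$ has an anchor.
\end{itemize}
Free and anchored particles are \emph{live}. Initially all particles are free and all labels are untested. Whenever the domain of an anchored particle shrinks, we pass to a component which keeps the system bad.

Any untested label $t$ can be tested. Indeed, a free domain is flexible at $t$, and a frozen particle holds or avoids $t$. If an anchored particle does not hold $t$, then almost all transpositions $(t\,a)$ fix one of its cells, and hence preserve its component.

\medskip
\emph{Step 2: one round.} Test an untested label $t$. If $t\in T$, it now has a holder, since the complex is nonzero. So we may drop it from $T$. There are five cases.
\begin{itemize}
\item[(a)] At least two particles hold $t$. Spend $t$.
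\item[(b)] The only holder is free. Spend $t$ and make it the anchor of that particle.
\item[(c)] The only holder $l$ is anchored, and $K_l$ has an exit containing $t$ or the anchor. Spend $t$. Step 4 shows that we can then either freeze $l$, or delete $l$ and spend one more label.
\item[(d)] The only holder is frozen, and both ends of its edge contain $t$. This particle cannot meet any other. Spend $t$, drop the labels of the edge from $T$, and delete the particle. This only shifts the homological degree.
\item[(e)] None of the above.
\end{itemize}

In case (e) the test created no new holder. For if an anchored particle newly holds $t$, then its previous domain was connected and strictly larger, so its present domain has an exit in the previous one. That exit contains the anchor, and we are in case (c). Note also that if $t$ has a holder $l$ in case (e), then each vertex of a cell of $K_l$ which contains $t$ contains the anchor of $l$.

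In case (e) we use Lemma \ref{restore}. Suppose that some live particle $j$ which does not hold $t$ has $|P_j|<3$. Add $t$ to $P_j$, and give $j$ its domain from before the test, intersected with the new $\Lambda(P_j)$. Every other particle avoids $t$, or meets $t$ only at vertices containing its own anchor. So $P_j$ is still private. If there is no such $j$, restore all domains and make $t$ public. From one round to the next domains only shrink, so anchors and privacy persist.

\medskip
\emph{Step 3: counting labels.} Charge each spent label equally to its holders at the time it is spent. Charge the extra label in (c) to the deleted particle. A particle holds at most $e$ labels. It is the only holder of a spent label at most once in each of (b), (c) and (d), and a particle deleted in (c) never reaches (d). Its total charge is therefore at most $e/2+2$.

A live particle $j$ has charge at most $|R_j|/2+1$, even just after $t$ is spent in (c). Let $u$ and $q$ be the numbers of untested and public labels. Since $|S|\geq(m+1)e/2+5m-1$, each live $j$ satisfies
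\begin{equation}\label{budget}
u+q\ \geq\ |S|-(m-1)\Big(\frac e2+5\Big)-\frac{|R_j|}2-1-|P_j|\ \geq\ e-\frac{|R_j|}{2}+3-|P_j| .
\end{equation}

\medskip
\emph{Step 4: case (c).} Call a vertex \emph{safe} if it contains $t$ or the anchor of $l$. No other particle meets a safe vertex. We first show that each old vertex $x\in K_l$ is the boundary in $K_l$ of an old chain $\gamma_x$ whose vertices are all safe.

The vertices of $\Lambda(P_l)$ containing $R_l$ induce a symmetric graph on $\Omega-R_l-P_l$, of width $\leq e-|R_l|$. In this graph $x$ is joined to a vertex $y\in K_l$ adjacent to a safe exit. Since $|R_l|\geq2$, inequality \eqref{budget} gives
\[
|L_l-R_l-P_l|\geq u+q\geq e-|R_l|+1 .
\]
By Lemma \ref{move} we may take $y$ to be old. By Lemma \ref{recolor}, $x$ and $y$ are then joined by an old path in $K_l$. Adding the edge from $y$ to the exit gives $\gamma_x$.

Let $z$ be a nonzero transient class, and let $D_0\subseteq D$ be the subcomplex in which $l$ sits at a vertex. The quotient $D/D_0$ is the direct sum of the systems in which the domain of $l$ is a single edge. If $z$ survives in $(D/D_0)^\circ$, one of these is bad, and we freeze $l$.

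Suppose that it does not survive. For $T'\subseteq T$, let $E(T')$ be the complex of the other particles, with $T'$ in place of $T$. The vertices of $K_l$ are safe, so
\[
z=\sum_x x\otimes z_x,\qquad z_x\in H_*\big(E(T-\supp(x))^\circ\big),
\]
where $x$ runs over the old vertices of $K_l$. If each $z_x$ lifted to a cycle $\tilde z_x$ of $E(\emptyset)^\circ$, then $z$ would be represented by the boundary of $\sum_x\gamma_x\otimes\tilde z_x$. As $z\neq0$, there are $t'\in T'\subseteq T$ for which
\[
H_*(E(T'-t')^\circ)\to H_*(E(T')^\circ)
\]
is not onto. In particular, none of the other particles holds $t'$. The kernel $E'$ of $E(T'-t')\to E(T')$ is the system in which they all avoid $t'$. By the long exact sequence, some nonzero class of $(E')^\circ$ vanishes in $E(T'-t')^\circ$. By Lemma \ref{split}, $H_*(E')\to H_*(E(T'-t'))$ is injective, so this class is transient. We pass to $E'$, deleting $l$ and spending $t'$.

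\medskip
\emph{Step 5: the end.} Eventually $u=0$, and so $T=\emptyset$. Suppose that a live particle $j$ has $|P_j|<3$. By the rule in case (e), it holds every public label, so $q\leq e-|R_j|$. This contradicts \eqref{budget}. Hence each live $j$ has $|P_j|=3$, and \eqref{budget} gives $|L_j-P_j|\geq|R_j|+q\geq e$. By Lemma \ref{three}, $K_j$ retracts along $P_j$. Frozen domains retract along the empty set. By Lemma \ref{good} the system is not bad, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{key} for $m=1$]
Injectivity on $H_1$ is automatic. Consider the symmetric graph on $\Omega-T$ induced on the vertices containing $T$. It has width $\leq e-|T|$. The group $H_0(C(\Omega,T))$ is free on its components without exits, and similarly over $S$. By Lemma \ref{recolor}, distinct components over $S$ remain distinct. By Lemma \ref{move}, a component over $S$ which acquires an exit already had one.
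\end{proof}

In width two, $m$ labels can be shared so as to serve all $m$ particles.

\begin{proof}[Proof of Theorem \ref{key} for $m\geq2$ and $e\leq2$]
For a label $a$, consider the subgraph induced on the vertices containing $a$. Call a component of it a \emph{sheet at $a$} if it has a vertex with support $\{a\}$. A sheet at $a$ is invariant under permutations fixing $a$. Hence each orbit $\tau$ of sheets has exactly one member $\tau(a)$ at each label $a$.

Form a graph on these orbits by joining distinct $\tau$ and $\tau'$ when $\tau(a)$ meets $\tau'(b)$ for $a\neq b$. Choose a spanning tree in each of its components, and a proper coloring $\epsilon$ of these trees by $0$ and $1$. For a vertex $x$ containing $a$, put $\epsilon(x,a)=\epsilon(\tau)$ if $x\in\tau(a)$, and put $\epsilon(x,a)=0$ if $x$ lies in no sheet at $a$.

Suppose that the initial system is bad, and test its labels in turn. A label which acquires a holder is spent. Name the first $m$ other labels $\beta_0,\ldots,\beta_{m-1}$, and index both these and the particles by $\Z/m$. When $\beta_k$ is found, use Lemma \ref{restore} to let particle $j$ keep a vertex $x$ containing $\beta_k$ exactly when $k=j+\epsilon(x,\beta_k)$, and an edge exactly when this rule excludes neither endpoint. Any later label without a holder is restored to all particles. At the end $T=\emptyset$ and $K_j=K(R_j,L_j,\Lambda_j)$, where $\Lambda_j$ is the induced subgraph defined by this rule.

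The number of labels without a holder is at least $m-1+\sum_j(2-|R_j|)$. If $|R_j|=2$, then $K_j$ has only old cells. This cannot hold for all $j$, so all the $\beta_k$ were found. If some $R_j$ is empty, then a further label was restored to all particles. Put $P=\{\beta_0,\ldots,\beta_{m-1}\}$. Each vertex containing a label of $P$ lies in at most one $\Lambda_j$, so $P$ is private to every particle. By Lemma \ref{good}, we reach a contradiction once we verify Lemma \ref{criterion} for each $j$ with $|R_j|\leq1$. For such $j$, the count above shows that there is a label $b\in L_j-P$.

Let $Z$ be a region with a new vertex containing $R_j$. Suppose first that no vertex of $Z$ has a one-element support. Then all its vertices have the same support $\{a,a'\}$, with $a\in F$, and $\epsilon(x,a)$ has a constant value $\epsilon_0$ on $Z$. Move $a$ to $\beta_{j+\epsilon_0}$, and move $a'$ to $b$ if $a'$ is marked. This fixes the neighbors of $Z$, and we take $Z'$ to be the image of $Z$. Conditions (1) and (3) are vacuous.

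Now suppose that $Z$ has a vertex with a one-element support. Following paths from it, we see that each vertex of $Z$ lies in a sheet $\tau(a)$ with $a$ marked, and that these orbits $\tau$ all belong to one tree. Let $Z'$ be the union, over all $\tau$ in that tree, of the graphs
\[
Z_\tau=\tau(\beta_{j+\epsilon(\tau)})\cap(\Lambda_j)_{L_j}.
\]
Each $Z_\tau$ is connected. Indeed, a two-label vertex of $Z_\tau$ is joined to a one-label vertex through vertices of constant support, along which both values of $\epsilon$ are constant. In a path of the sheet between one-label vertices, each run of two-label vertices can be relabeled to have $b$ as its second label.

If $\tau$ and $\tau'$ are adjacent in the tree, then $Z_\tau$ and $Z_{\tau'}$ share a vertex with support $\{\beta_j,\beta_{j+1}\}$. These two labels differ because $m\geq2$. So $Z'$ is connected. Condition (1) follows from the definition of $\Lambda_j$. For (2), let a neighbor be adjacent to $y\in Z\cap\tau(a)$. Move $a$ to $\beta_{j+\epsilon(\tau)}$, and move any other marked label of $y$ to $b$. This fixes the neighbor and carries $y$ into $Z_\tau$. For (3), use a one-label vertex of $Z'$.
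\end{proof}

\subsection{Sharpness}

We now take $\Bbbk$ to be a field.

\begin{proof}[Proof of sharpness in Theorem \ref{C}]
Let $G_n$ have vertices $x_A$ and $y_A$ for the $d$-element sets $A\subseteq[n]$, together with a vertex $*$. Join $*$ to all other vertices, and join the $x_A$ to one another.

For $0<i<m$, choose disjoint sets $R_j$ in \eqref{pattern}, with $i-1$ of size $2d$ and $r=m-i+1$ of size $d$. Consider a summand in which each particle of the first kind lies on an original edge $x_Ax_B$ with $A\sqcup B=R_j$, and each of the others lies on the pendant edge ending at $y_{R_j}$. The particles of the first kind meet no others, and together shift the degree by $i-1$. The remaining particles can meet only at $*$. Each of their domains can be replaced by the edge at $*$ and its other endpoint, since the quotient is acyclic and meets no other particle. What remains is a surjection $\Bbbk^r\to\Bbbk$ in degrees $1$ and $0$.

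As $r\geq2$, we get $H_i(C(\Omega,T))\neq0$ with $|T|=d(m+i-1)$. For $i=m$, take all particles of the first kind, which gives $|T|=2dm$. Now apply \eqref{degree}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{E}]
The upper bounds are given by Theorem \ref{D}.

For (3), take the star whose leaves are the $e$-element subsets of $[n]$. The preceding computation, with $i=1$, shows that its first Betti polynomial has degree $me$. Hence $g(m,e)\geq me$ for all $m\geq2$.

For (1), take vertices $x_{U,a}$ and $y_{U,a}$, with $|U|=e-2$ and $a\notin U$, and join $x_{U,a}$ to $y_{U,b}$ for $a\neq b$. The part indexed by $U$ is a pair of disjoint edges for $n=e$, and is connected for $n>e$. So $\dim H_0$ differs from its polynomial at $n=e$. For $n=e+2$ this part is the graph of a cube, whose $H_1$ has rank five. The smaller graphs contribute only four hexagons, so a generator of degree $e+2$ is needed.

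For (2), let $G_\dt$ be the complete graphs and let $\Bbbk=\Q$. We use Schur--Weyl duality, as in the approach to $\FI$-modules of Sam and Snowden \cite{SS}. A top-dimensional cycle in the model of Theorem \ref{abrams} lies in the $m$-th tensor power of the cycle space, so its coefficients do not vary along original edges. Hence $H_m(\Conf_m(G_n))$ is the common kernel of the $m$ boundary maps on the span of the $m$-tuples of pairwise disjoint oriented edges of $G_n$.

Put $V=\Q^n$ and $q=n-2m$. This span is the $(1,\ldots,1)$-weight space of $(\bigwedge^2V)^{\otimes m}\otimes\Sym^{q}V$, and the boundary maps are the Koszul differentials. Their common kernel is the space of sections of $(\bigwedge^2\mathcal R)^{\otimes m}(q)$ on projective space, where $\mathcal R=\ker(V\otimes\mathcal O\to\mathcal O(1))$. Decompose $(\bigwedge^2)^{\otimes m}$ into Schur functors $\mathbb S_\lambda$. By Pieri's rule, all these $\lambda$ have $\lambda_1\leq m$, and $\lambda=(m,1^m)$ occurs. By the Borel--Weil--Bott theorem \cite[Chapter 4]{W}, the sections of $\mathbb S_\lambda\mathcal R(q)$ form $\mathbb S_{(q,\lambda)}V$ if $q\geq\lambda_1$, and vanish otherwise.

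The decomposition is natural in $V$ and commutes with multiplication by $\Sym V$. So the $\FI$-module $H_m(\Conf_m(G_\dt))$ is a direct sum of modules $M_\lambda$, where $(M_\lambda)_n$ is the Specht module $S^{(q,\lambda)}$ for $q\geq\lambda_1$ and is zero otherwise. A summand with $\lambda_1=m$ first appears in degree $3m$, so $g(m,2)\geq3m$.

By the hook length formula, the polynomial which eventually gives $\dim(M_\lambda)_n$ is
\[
\binom{n}{2m}\dim S^\lambda\prod_{c=1}^{\lambda_1}\frac{q-c+1}{q-c+1+\lambda'_c},
\]
where $\lambda'$ is the conjugate partition. Evaluate it at $n=3m-2$, after canceling common factors. If $\lambda_1<m$, it gives the true dimension. If $\lambda_1=m$, the true dimension is zero, while the polynomial is zero when $\lambda'_m\geq2$ and negative when $\lambda'_m=1$. Since $(m,1^m)$ occurs, the Betti number exceeds its polynomial at $n=3m-2$.
\end{proof}

\section{Further questions}

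For $m\geq2$ and $e\geq3$ we have shown that
\[
me\leq g(m,e)\leq\max\{me,\ \lceil(m+1)e/2\rceil+5m\}.
\]
The two sides can differ only when $e\leq19$, and it would be interesting to close this gap. A second question is whether the Betti numbers are always polynomial from some $n=O(m+e)$ onwards. The term $me/2$ in our range comes from the labels held by two particles at once, which the procedure spends without reusing.

\end{document}
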